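\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\mon}{Mon}
\DeclareMathOperator{\ns}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tK}{\widetilde{\calK}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kn}{$K3^{[n]}$}
\newcommand{\ktwo}{$K3^{[2]}$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
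\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\title[Group actions on irreducible symplectic manifolds]{Deformation and diffeomorphism types of finite group actions on irreducible symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the deformation types of actions of an arbitrary finite group on irreducible symplectic manifolds of an arbitrary deformation type. This extends a theorem of Joumaah on non-symplectic involutions of \kn-type. We then ask whether the chamber which enters this description is determined by the smooth action. For non-symplectic involutions of \ktwo-type with a fixed surface of general type, and for all those with invariant lattice of rank at most $9$, we show that equivariantly diffeomorphic pairs are deformation equivalent. The analogous statement for all involutions of \kn-type is false for $n=4$ and infinitely many other $n$.
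\end{abstract}

\maketitle

\section{Introduction}

The deformation theory of finite group actions on K3 surfaces is governed by topology. Two results make this precise:
\begin{enumerate}
\item Non-symplectic involutions with isometric invariant lattices are deformation equivalent (Nikulin \cite{Ni1,Ni2}). In particular, they are deformation equivalent as soon as they are conjugate by a diffeomorphism.
\item A holomorphic action of any finite group is determined, up to deformation and complex conjugation, by the action on cohomology (Degtyarev--Itenberg--Kharlamov \cite{DIK}).
\end{enumerate}

In higher dimensions, cohomology no longer suffices. Joumaah \cite{Jo} attached to a non-symplectic involution of a manifold of \kn-type a chamber in the positive cone of the invariant lattice, the \emph{stable invariant K\"ahler cone}. He proved that deformation types correspond to monodromy orbits of pairs formed by an invariant lattice and a chamber. Boissi\`ere--Camere--Sarti \cite{BCS2} used such chambers for non-symplectic automorphisms of odd prime order on the same manifolds. Brandhorst--Cattaneo \cite{BC} constructed moduli spaces of marked pairs for all deformation types, and classified non-symplectic actions of odd prime order on cohomology up to deformation and birational conjugation. Symplectic actions were studied by Mongardi \cite{Mo1}, among others.

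\smallskip

Our first result removes all restrictions from Joumaah's theorem. The deformation type of the manifold and the finite group $G$ are arbitrary, and elements of $G$ may act trivially on $H^2$. The monodromy group is replaced by a finite extension $\tG$, and deformation types of $G$-actions correspond to $\tG$-orbits of pairs $(\rho,\calK)$, where $\rho:G\to\tG$ is a homomorphism and $\calK$ is a chamber (Theorem \ref{thm:def}). In general the walls of these chambers are not defined by invariant wall divisors (Example \ref{exm:six}). The proof follows the period-theoretic method of \cite{DIK,Jo}, combined with Markman's universal family \cite{Ma3}.

The larger part of the paper concerns the original setting of non-symplectic involutions of \kn-type. The chamber is defined through the K\"ahler cone, and it is not clear that it leaves any trace on the underlying smooth involution. Indeed, involutions belonging to different chambers are related by flops, and birational irreducible symplectic manifolds are diffeomorphic \cite{Hu}. We show that in dimension four the second half of statement (i) nevertheless survives in a large range:

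\smallskip
\emph{Let $(X,i)$ be a non-symplectic involution of \ktwo-type. Assume that the fixed locus has a component of general type, or that the invariant lattice has rank at most $9$. Then every non-symplectic involution of \ktwo-type which is equivariantly diffeomorphic to $(X,i)$ is deformation equivalent to it} (Theorem \ref{thm:diff} and Corollary \ref{cor:rank}).
\smallskip

The main point is that the canonical class of the fixed surface can be read off, up to one global sign, from the equivariant topology (Proposition \ref{prop:w}). Seiberg--Witten theory on the fixed surface then detects the flopping walls. The divisorial walls are detected by the signs with which the involution acts on line bundles.

Finally, we show that the diffeomorphism type does not determine the deformation type in all dimensions. Whenever $n-1$ is a sum of three positive squares without common factor, for instance for $n=4$, there is a non-symplectic involution of \kn-type which is not deformation equivalent to its complex conjugate (Theorem \ref{thm:conj}). The use of rigid conjugate varieties for this purpose goes back to Kharlamov--Kulikov \cite{KK}.

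The comparison with the smooth category is not complete. In dimension four, our method does not treat the lattice types of natural involutions coming from K3 involutions without a fixed curve of genus at least $3$; it treats all the others. For $n\geq3$ we do not decide whether the diffeomorphism type determines the deformation type up to complex conjugation.

\section{Lattices}

We write $x^2=(x,x)$, and $A_N=N^*/N$ for the discriminant group of a lattice $N$. A \emph{root} is a vector of square $-2$. An even lattice $N$ is \emph{2-elementary} if $A_N\cong(\Z/2)^{a(N)}$. In this case we put $\delta(N)=0$ if all squares in $N^*$ are integers, and $\delta(N)=1$ otherwise. The isometries preserving the orientation of maximal positive definite subspaces form the group $O^+(N)$.

\begin{lem}\label{lem:reverse}
An even 2-elementary lattice $N$ of signature $(2,k)$ has an isometry which acts trivially on $A_N$ and does not belong to $O^+(N)$.
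\end{lem}
\begin{proof}
It suffices to split off an orthogonal summand with exactly one positive square, and to act by $-1$ on it. If $k=0$, then $N\cong\langle2\rangle^2$.

If $k>0$, then $N$ is isotropic over $\R$ and over $\Q_p$ for odd $p$. It is therefore isotropic over $\Q_2$: this follows from Hilbert reciprocity in rank $3$ and in rank $4$ with square determinant, and it is automatic otherwise. Let $u\in N$ be primitive and isotropic. If $(u,N)=\Z$, then $u$ lies in a unimodular hyperbolic plane. Otherwise $u\in2N^*$. Choose $y\in N^*$ with $(u,y)=1$. Then $P=\Z u+\Z\,2y$ is contained in $2N^*\subset N$ and satisfies $2P^*=P$, so it splits off.
\end{proof}

\begin{lem}\label{lem:chain}
Let $\Pi_0\sqcup\Pi_1$ be a basis of simple roots of a negative definite root lattice. Assume that the elements of $\Pi_0$ are mutually orthogonal, and that $\sum_{r\in\Pi_0}(\tau,r)=2$ for every $\tau\in\Pi_1$. Then a positive root whose coefficients at $\Pi_0$ are all even belongs to $\Pi_1$.
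\end{lem}
\begin{proof}
The Dynkin diagram is a forest in which every vertex of $\Pi_1$ has two neighbours in $\Pi_0$. Two adjacent vertices of $\Pi_1$ would produce a subdiagram $\widetilde D_5$. Hence a vertex of valency at least $3$ would lie in $\Pi_0$ and be the centre of a subdiagram $\widetilde E_6$. So all components are of type $A$, and the coefficients of a positive root are $0$ or $1$. The root in question is thus supported on $\Pi_1$. Its support is connected, hence a single vertex.
\end{proof}

\section{Irreducible symplectic manifolds}

We fix a deformation type of irreducible symplectic manifolds with Beauville--Bogomolov lattice $L$, and a connected component $\frakM$ of the moduli space of marked manifolds. Let $\mon\subset O(L)$ be the stabilizer of $\frakM$ and
\[\Omega=\{\eta\in\Pb(L_\C):(\eta,\eta)=0,\ (\eta,\bar\eta)>0\}\]
the period domain. The positive three-spaces of $L_\R$ can be oriented in such a way that $(\operatorname{Re}\omega,\operatorname{Im}\omega,x)$ is a positive basis whenever $\omega$ is a symplectic form and $x$ a K\"ahler class on a member of $\frakM$. In particular $\mon\subset O^+(L)$, see \cite[\S4]{Ma1}.

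\subsection{The Torelli theorem}
Let $\Delta\subset L$ be the set of \emph{wall classes}, that is, of primitive classes which are monodromy birationally minimal on some member of $\frakM$ in the sense of \cite{AV1}. It is invariant under $\mon$. Let $\calP$ be the set of pairs $(\eta,x)\in\Omega\times L_\R$ such that
\begin{enumerate}
\item $x^2>0$, $(x,\eta)=0$, and $(\operatorname{Re}\eta,\operatorname{Im}\eta,x)$ is positively oriented,
\item no element of $\Delta$ is orthogonal to both $\eta$ and $x$.
\end{enumerate}

\begin{thm}\label{thm:torelli}
A pair $(\eta,x)$ consists of the period and a K\"ahler class of some $t\in\frakM$ if and only if it lies in $\calP$. The point $t=t(\eta,x)$ is then unique, and it depends continuously on $(\eta,x)$.
\end{thm}
\begin{proof}
This combines the surjectivity of the period map \cite[Thm.~8.1]{Hu}, Verbitsky's Torelli theorem in the form \cite[Thm.~1.3]{Ma1}, and \cite[Cor.~5.13, Thm.~6.2]{AV1}; see also \cite[\S4]{AV2}. Continuity follows from the local Torelli theorem and the openness of the K\"ahler condition.
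\end{proof}

\subsection{The extended monodromy group}
The automorphisms of $X$ acting trivially on $H^2(X,\Z)$ form a finite group $\Aut_0(X)$. In a family, these groups form a local system.

\begin{thm}[Markman]\label{thm:univ}
There is a marked family $\calX\to\frakM$ such that every marked family with fibres in $\frakM$ is locally isomorphic to the pull-back of $\calX$ by its classifying map. Every local system on $\frakM$ is trivial.
\end{thm}
\begin{proof}
\cite[Thm.~1.1, Lemma 2.1]{Ma3}
\end{proof}

Let $\tG$ be the group of automorphisms of $\calX$ which cover the action of some $\gamma\in\mon$ on $\frakM$ and induce $\gamma$ on the second cohomology of the fibres. An analogous group over Teichm\"uller space was considered by Looijenga \cite{Lo}.

\begin{lem}\label{lem:extend}
Every isomorphism $X_t\to X_{t'}$ between fibres of $\calX$ is the restriction of a unique element of $\tG$. The group $\tG$ is an extension of $\mon$ by $\Aut_0(X_t)$.
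\end{lem}
\begin{proof}
For $\gamma\in\mon$, the isomorphisms $X_s\to X_{\gamma s}$ inducing $\gamma$ form a local system of $\Aut_0(X_s)$-torsors on $\frakM$. By Theorem \ref{thm:univ}, each of them extends to a unique global section. An isomorphism $X_t\to X_{t'}$ induces an isometry $\gamma$ with $\gamma t=t'$, and this implies $\gamma\in\mon$.
\end{proof}

\subsection{Manifolds of \kn-type}\label{sub:kn}
Here $L=v^\perp$, where $v$ is a primitive vector of square $2n-2$ in $\Lambda=4U\oplus2E_8(-1)$. The group $\Aut_0$ is trivial, so $\tG=\mon$.

\begin{thm}\label{thm:kn}
\begin{enumerate}
\item The group $\mon$ consists of those elements of $O^+(L)$ which extend to isometries of $\Lambda$ with $v\mapsto\pm v$.
\item The squares of wall classes are bounded, and every root is a wall class. If $a\in\Lambda$ satisfies $a^2\in\{0,-2\}$ and $(a,v)=n-1$, then $2a-v$ is a multiple of a wall class.
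\item For $n=2$, the wall classes are the roots and the classes of square $-10$ and divisibility $2$. Parallel transport operators are the orientation preserving isometries, and manifolds with Hodge isometric $H^2$ are bimeromorphic.
\end{enumerate}
\end{thm}
\begin{proof}
For monodromy and parallel transport see \cite[\S9]{Ma1}. For the wall classes see \cite[Thm.~12.1]{BM}, \cite{BHT} and \cite{Mo2}.
\end{proof}

Let $X$ be projective of \ktwo-type. The roots of $\ns(X)$ cut its positive cone into Weyl chambers, which are permuted transitively by the reflection group. We call the one containing the ample cone the \emph{Weyl chamber of $X$}. Its simple roots are the primitive classes on the rays of the prime exceptional divisors, it is preserved by birational maps, and its closure contains every movable class \cite[\S6]{Ma1}, \cite{Ma2}.

\begin{prop}\label{prop:plane}
A facet of the ample cone of $X$ which is orthogonal to a wall class of square $-10$ defines the contraction of a single plane $P\cong\Pb^2$. Any two birational models are connected by Mukai flops of such planes.
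\end{prop}
\begin{proof}
The contraction is small, so its exceptional locus is a disjoint union of planes, and crossing the facet is their Mukai flop \cite{WW}. By \cite{HT}, the class $R$ of a line in a plane $P$ satisfies $R^2=-5/2$, and $[P]=c_2(X)/24+(R\cup R)/2$. All contracted planes therefore have the same class. Its self-intersection is $3$, so there is only one of them.
\end{proof}

\section{Deformation equivalence}\label{sec:def}

Let $G$ be a finite group. A \emph{$G$-manifold} is an irreducible symplectic manifold of the fixed deformation type together with a holomorphic action of $G$. \emph{Deformation equivalence} is the equivalence relation generated by equivariant isomorphisms and by families with fibrewise $G$-action over connected bases.

Let $\rho:G\to\tG$ be a homomorphism. It defines an action of $G$ on $L$. We put
\[M=L^G,\qquad\widetilde\calC_M=\{x\in M_\R:x^2>0\}.\]
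Assume that $\widetilde\calC_M$ is not empty. Any of its elements lies in a $G$-invariant positive three-space $W$. Since $G$ preserves the orientation of $W$, we have $W_\C\cong1\oplus\chi\oplus\bar\chi$ for a character $\chi$. The pair $\{\chi,\bar\chi\}$ depends only on $\rho$, because orthogonal projection identifies any two invariant positive three-spaces. Let $V_\chi\subset L_\C$ be the eigenspace of $\chi$, and
\[N_\rho=L\cap V_\chi^\perp=L\cap V_{\bar\chi}^\perp.\]

\begin{dfn}
A \emph{chamber} of $\rho$ is a connected component of
\[\widetilde\calC_M\setminus\bigcup_{\delta\in\Delta\cap N_\rho}\delta^\perp.\]
If $\widetilde\calC_M$ is empty, then $\rho$ has no chambers.
\end{dfn}

If $\chi=1$, then $M$ has three positive squares and $N_\rho=M^\perp$. There is exactly one chamber if $M^\perp$ contains no wall class, and none otherwise. If $\chi\neq1$, then $M$ is hyperbolic and the chambers are convex.

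\begin{prop}\label{prop:conn}
For every chamber $\calK$ of $\rho$, the set $\calP_{\rho,\calK}$ of $G$-fixed pairs $(\eta,x)\in\calP$ with $x\in\calK$ is non-empty and path-connected.
\end{prop}
\begin{proof}
Let $\chi=1$. The fixed pairs satisfying condition (i) in the definition of $\calP$ are those lying in $M$, and they form a connected manifold. No wall class is orthogonal to $M$. Hence condition (ii) removes countably many closed submanifolds of codimension $3$, and the claim follows.

Let $\chi\neq1$. A fixed period orthogonal to some $x\in\calK$ lies in $\Pb(V_\chi)$ or $\Pb(V_{\bar\chi})$, and is then orthogonal to all of $M$. If $\chi$ is real, then $V_\chi$ is defined over $\R$ and has two positive squares. If not, then $V_\chi$ is isotropic and its Hermitian form has one positive square. In both cases $\Omega\cap(\Pb(V_\chi)\cup\Pb(V_{\bar\chi}))$ has two connected components, which are complex conjugate manifolds. The orientation condition selects one of them, say $\Omega^+$, simultaneously for all $x\in\calK$.

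A vector of $L$ is orthogonal to all of $\Omega^+$ if and only if it lies in $N_\rho$. So for fixed $x\in\calK$, the periods $\eta$ with $(\eta,x)\in\calP_{\rho,\calK}$ form the complement in $\Omega^+$ of countably many proper analytic subsets. This complement is path-connected. For a very general $\eta_0\in\Omega^+$ we have $L\cap\eta_0^\perp=N_\rho$, and therefore $\calP_{\rho,\calK}$ contains the convex set $\{\eta_0\}\times\calK$.
\end{proof}

Let $X$ be a $G$-manifold, and choose an isomorphism of $X$ with a fibre $X_t$. By Lemma \ref{lem:extend}, the action extends to a unique homomorphism $\rho:G\to\tG$. The invariant K\"ahler classes form a non-empty convex set. The period is orthogonal to $N_\rho$, so by Theorem \ref{thm:torelli} this set lies in a single chamber $\calK$. Following \cite{Jo}, we call it the \emph{stable invariant K\"ahler cone} $\tK_X$. Again by Lemma \ref{lem:extend}, the pair $(\rho,\calK)$ is well defined up to the action
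\[\gamma\cdot(\rho,\calK)=(\gamma\rho\gamma^{-1},\gamma\calK),\qquad\gamma\in\tG.\]

\begin{thm}\label{thm:def}
This construction induces a bijection between the deformation types of $G$-manifolds and the $\tG$-orbits of pairs $(\rho,\calK)$, where $\rho:G\to\tG$ is a homomorphism and $\calK$ is a chamber of $\rho$.
\end{thm}
\begin{proof}
We first show that the orbit is locally constant in a family of $G$-manifolds over a base $B$. Near $b_0\in B$, the family is the pull-back of $\calX$ by a map $c:B\to\frakM$. Let $(\rho,\calK)$ be the pair defined by the fibre over $b_0$. The action of $G$ on $L$ is locally constant, so the points $c(b)$ are fixed by $\rho(G)$. For $g\in G$, the given action of $g$ and that of $\rho(g)$ differ by a section of the local system $\Aut_0$. This section is trivial at $b_0$, hence near $b_0$. So $\rho$ is locally constant. If $\chi=1$, there is only one chamber. If $\chi\neq1$, an invariant K\"ahler class over $b_0$ remains of type $(1,1)$, and thus K\"ahler, on the nearby fibres. So $\calK$ is locally constant as well.

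Now fix $(\rho,\calK)$. For $(\eta,x)\in\calP_{\rho,\calK}$, the point $t(\eta,x)$ is fixed by $G$, by the uniqueness in Theorem \ref{thm:torelli}. Its fibre is a $G$-manifold with invariants $(\rho,\calK)$, and every such $G$-manifold arises in this way. Surjectivity now follows from Proposition \ref{prop:conn}. By the same proposition, any two of these points are joined by a path in the fixed locus of $G$ on $\frakM$. This fixed locus is locally a complex submanifold, and $\calX$ restricts to a family of $G$-manifolds over it. Covering the path by finitely many coordinate balls proves injectivity.
\end{proof}

For a non-symplectic involution of \kn-type we have $\tG=\mon$ and $N_\rho=M$, and we recover the classification of \cite{Jo}. In general, the wall classes contained in $M$ do not suffice.

\begin{exm}\label{exm:six}
Consider the rational elliptic surface $y^2+a_1xy+a_3y=x^3$, where $a_1,a_3$ are general binary forms of degrees $1$ and $3$. Translation by the 3-torsion section $(0,0)$ permutes cyclically the components of each of its three fibres of type $I_3$. A general quadratic base change is a K3 surface $S$, on which the translation and the covering involution generate $G=\Z/6$. Let $G$ act on $S^{[2]}$. Denote by $u$ the fibre class, by $C$ a component of a fibre of type $I_3$, and by $2e$ the class of the exceptional divisor.

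The average of $C$ over the translations is the $G$-invariant class $u/3$, so $C$ is orthogonal to $V_\chi$. Hence the wall class $2C-e$ lies in $N_\rho$. It cuts $\widetilde\calC_M$ along $(2u-3e)^\perp$. The primitive class $2u-3e$ has square $-18$, so this hyperplane is not defined by an invariant wall class.
\end{exm}

\section{Fixed surfaces}\label{sec:fix}

In this section and the next, $i$ is a non-symplectic involution of a manifold $X$ of \ktwo-type, and $M$ is its invariant lattice. The \emph{lattice type} of $(X,i)$ is the isometry class of the embedding $M\subset L$. The fixed locus $F$ is a smooth Lagrangian surface, in general disconnected, of signature $K_F^2-8\chi(\calO_F)=-8$ \cite[Thm.~2]{Be}.

The involution of $L$ extends to $\Lambda$ both with $v\mapsto v$ and with $v\mapsto-v$. Hence $M^\perp$ and $M$ are eigenlattices of involutions of a unimodular lattice, and both are 2-elementary.

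The involution lifts in two ways to the line bundle of a class $x\in M$. A lift acts over each component of $F$ by a sign, which gives a locally constant function
\[\eps_x:F\to\{\pm1\}.\]
It is defined up to one global sign, and it is multiplicative in $x$. Up to this sign it is a topological invariant: since $X$ is simply connected, the kernel of $H^2_{\Z/2}(X,\Z)\to H^2(X,\Z)$ is generated by the sign character.

We need two families of examples. The first consists of the \emph{natural} involutions of $S^{[2]}$, induced by non-symplectic involutions of K3 surfaces $S$. The second consists of the \emph{Eckardt} involutions, induced by $x_0\mapsto-x_0$ on the variety of lines of a smooth cubic fourfold
\[x_0^2x_1+g(x_1,\dots,x_5)=0.\]
By \cite{LPZ}, these cubics have $14$ moduli, their coinvariant lattice gives $M^\perp\cong2U\oplus3D_4(-1)$, and their primitive invariant cohomology is spanned by the differences of the cones over the $27$ lines of the cubic surface $x_1=g=0$.

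\begin{lem}\label{lem:types}
If $M$ contains a wall class of square $-10$, then $(X,i)$ has the lattice type of a natural involution or of an Eckardt involution.
\end{lem}
\begin{proof}
Let $\delta_0$ be such a class, $r=\rk M$ and $a=a(M^\perp)$. The vector $(v+\delta_0)/2$ lies in $\Lambda$, so $M\oplus\Z v$ has index $2$ in the orthogonal complement of $M^\perp$ in $\Lambda$. Thus $a(M)=a+1$, and $a\leq r-1$. Moreover $\delta(M)=1$, because $\delta_0/2\in M^*$. The lattice type is determined by the isometry classes of $M$ and $M^\perp$ \cite[Prop.~8.2]{BCS1}, hence here by $M^\perp$.

Suppose that there is an even hyperbolic lattice of rank $r-1$ whose discriminant form is opposite to that of $M^\perp$. Then $M^\perp$ is the coinvariant lattice of a non-symplectic involution of a K3 surface, and the lattice type is natural. By Nikulin's existence theorem \cite[Thm.~3.6.2]{Ni1}, such a lattice exists unless $a=r-1$, $\delta(M^\perp)=0$ and $r-1\equiv6\pmod 8$. Since $a\leq23-r$, the only exception is $r=7$, $a=6$. Then $M^\perp\cong2U\oplus3D_4(-1)$. As $\delta(M^\perp)=0$, this lattice belongs to only one lattice type \cite[Prop.~8.2]{BCS1}, that of the Eckardt involutions.
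\end{proof}

We identify $H_2(X,\Q)$ with $H^2(X,\Q)$ by the Beauville--Bogomolov form. A surface is called ruled if it is birationally ruled.

\begin{prop}\label{prop:w}
Assume that $M$ contains a wall class of square $-10$, and that $F$ has a component $F_0$ of general type. After a deformation of $(X,i)$, we have $\ns(X)=M$, and there are a class $w\in M$ and a choice of $\eps_w$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\int_Fx\cup x=2(x,x)+(w,x)^2$ for all $x\in M$.
\item $K_F=\eps_w\cdot w|_F$ in $H^2(F,\Q)$.
\item We have $p_g(F_0)>0$ and $\eps_w(F_0)=1$, and all other components are ruled.
\item Let $F_1,\dots,F_k$ be the irrational ruled components. The classes $r_1,\dots,r_k$ of their general fibres are mutually orthogonal simple roots. For $0\leq l\leq k$, we have $\eps_{r_j}(F_l)\neq\eps_{r_j}(F_0)$ if and only if $l=j$.
\item The class $p=w-\sum r_j$ has positive square, is orthogonal to all $r_j$, and lies in the closure of the Weyl chamber of $X$.
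\item Every simple root $\tau\in p^\perp$ different from the $r_j$ satisfies $\sum_j(\tau,r_j)=2$, and $\eps_\tau$ is constant on $F_0\cup\dots\cup F_k$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:types}, Theorem \ref{thm:kn} and the proof of Proposition \ref{prop:conn}, we may deform $(X,i)$ so that $\ns(X)=M$ and $X$ is birational to a very general natural or Eckardt example. The involution acts trivially on $\ns(X)$. It is therefore biregular on every birational model, and it agrees with the given involution on the example. We verify the assertions for the two kinds of examples, and then show that they persist under flops.

\smallskip
\emph{Natural involutions.} Let $\pi:S\to Z$ be the quotient by the involution and $C\subset S$ the fixed curve. Then $F=Z\sqcup C^{(2)}$. Since $F$ has a component of general type, $C$ has a component $C_0$ of genus at least $3$. By \cite{Ni2}, its other components $C_1,\dots,C_k$ are rational, and so is $Z$. Thus $F_0=C_0^{(2)}$, $F_j=C_0\times C_j$ and $r_j=[C_j]$.

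Put $e=-c_1(\calO_S^{[2]})$ and $w=[C]-e$. The bundle $\calO_S(C)=\pi^*K_Z^{-1}$ comes from $Z$, so $\eps_{[C]}$ is constant. On $Z$ we have $\calO_S^{[2]}=\calO_Z\oplus K_Z$, with the involution acting by $-1$ on the second summand. Hence $\eps_w=-1$ and $w|_Z=-2K_Z+K_Z$. On $C^{(2)}$ we have $\eps_w=1$, and $w$ restricts to $\det K_C^{[2]}=K_{C^{(2)}}$. This gives (b) and (c).

Let $x=h-te$ with $h\in\ns(S)$. It restricts to $\pi_*h+tK_Z$ on $Z$. Its pull-back to $C\times C$ is $h_1+h_2-t\Delta_C$, where $\Delta_C$ is the diagonal. Therefore
\[\int_Zx\cup x=2h^2-2t\,(h,C)+\tfrac12t^2C^2,\qquad\int_{C^{(2)}}x\cup x=(h,C)^2-2t\,(h,C)-\tfrac12t^2C^2.\]
The sum is $2(h^2-2t^2)+((h,C)-2t)^2$, which is (a).

The subschemes meeting $C_j$ form an invariant prime divisor of class $r_j$. Among $F_0,\dots,F_k$ it contains only $F_j$. It is smooth at a general point of $F_j$, so it has an anti-invariant local equation there. This proves (d).

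We have $p=[C_0]-e$ and $p^2=C_0^2-2>0$. The system $|C_0|$ defines a generically finite morphism. The sections of $p$ given by $\bigwedge^2H^0(S,C_0)$ vanish simultaneously only at the subschemes not separated by this morphism, which have codimension at least $2$. So $p$ is movable, and (e) follows.

Let $\tau=h-me$ be a simple root as in (f). Since $(e,p)\neq0$, we have $\tau\neq e$ and thus $m\geq0$. Moreover $(h,C_0)=2m$ and $h^2=2m^2-2$. As $C_0^2\geq4$, the Hodge index theorem gives $m\leq1$.

If $m=0$, then $h$ is the class of a smooth rational curve which is invariant but not fixed. It meets $C$ transversally in two points, and it misses $C_0$. The subschemes meeting it form an invariant divisor of class $\tau$.

If $m=1$, then $h$ is isotropic. It is nef, because $\tau$ has non-negative product with all other simple roots. Since $(h,C_0)=2$ and $C_0$ is irrational, $h$ is the fibre class of an elliptic fibration. The involution preserves each fibre and has four fixed points on the general one, so $(h,C)=4$. The subschemes contained in a fibre form an invariant divisor of class $\tau$.

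In both cases $\sum_j(\tau,r_j)=2$, and the divisor contains none of $F_0,\dots,F_k$. This proves (f).

\smallskip
\emph{Eckardt involutions.} Here $F$ consists of the Fano surface $F_0$ of the cubic threefold $x_0=0$, and of the cubic surface $Z$ of lines through $(1:0:\dots:0)$. Let $w$ be the Pl\"ucker class, so that $w^2=6$, $\eps_w(F_0)=1$ and $\eps_w(Z)=-1$. We have $K_Z=-w|_Z$. The Fano surface has $K_{F_0}=w|_{F_0}$, $K_{F_0}^2=45$, $c_2=27$ and $p_g=10$ \cite{CG}. Since $k=0$ and $p=w$ is ample, (b)--(f) hold.

The quadratic form in (a) is invariant under the monodromy of the family, which acts on $w^\perp\subset M_\Q$ through the reflection representation of $W(E_6)$. Hence $w$ is orthogonal to $w^\perp$ for this form, and on $w^\perp$ it equals $c\,(x,x)$ for some constant $c$. Its value at $w$ is $48=2\cdot6+6^2$. The classes of $M^\perp$ restrict to zero on $F$ rationally, being anti-invariant. Since $c_2(X)$ is $6/5$ times the dual of the Beauville--Bogomolov form \cite{OG}, we get
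\[\tfrac65\left(\tfrac{48}6+6c\right)=\int_Fc_2(X)=2c_2(F)-K_F^2=24.\]
So $c=2$, and (a) follows.

\smallskip
\emph{Flops.} Assume that the assertions hold for $X$. Let $X\dashrightarrow X'$ be the flop of a plane $P$ as in Proposition \ref{prop:plane}, and let $P'\subset X'$ be the dual plane. By uniqueness, $P$ is invariant. Let $E$ be the exceptional divisor of the common blow-up. If $x\in M$ has degree $d$ on the lines of $P$, then its transform $x'$ has degree $-d$ on the lines of $P'$, and the pull-backs satisfy $x'=x+dE$. The involution fixes $P$ pointwise, or it fixes a line $\ell$ and a point $o$.

In the first case, the component $P$ of $F$ is replaced by $P'$, so (a) is preserved. The involution acts by $-1$ on the normal bundle of $E$, hence $\eps_{x'}(P')=(-1)^d\eps_x(P)$. For $x=w$ we have $d=\pm3$ by (b). So the sign and the degree of $w$ both change, and (b) is preserved.

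In the second case we use that the isomorphism $N_{P/X}\cong\Omega_P^1$ is anti-invariant. It shows that $F$ meets $P$ transversally at $o$, and that $N_{\ell/F}\cong N_{\ell/P}^*=\calO(-1)$. The new fixed surface $F'$ arises by blowing up $o$, with exceptional curve $\ell'$, and contracting $\ell$. On the blow-up of $F$ we have
\[x'=x+d(\ell+\ell'),\qquad K_{F'}=K_F-\ell+\ell'.\]
The first formula shows that $x$ and $x'$ have the same self-intersection, which gives (a). For $x=w$, property (b) gives $d=-\eps_w(\ell)$. As $d$ is odd, restriction to a line through $o$ shows that $\eps_w(o)=-\eps_w(\ell)=d$. Multiplying the first formula by $\eps_w$ now yields the second, which gives (b).

Finally, $P$ contains neither the general points of $F_0,\dots,F_k$ nor any point of the general fibres of $F_1,\dots,F_k$, and the Weyl chamber is unchanged. So (c)--(f) persist.
\end{proof}

\section{Diffeomorphism type}\label{sec:diff}

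We use the following consequence of Taubes' work on Seiberg--Witten invariants.

\begin{thm}[Li--Liu, Li]\label{thm:sw}
Let $T$ be a smooth projective surface, and let $\ell\in H_2(T,\Z)$ be the class of a smoothly embedded sphere with $\ell^2=K_T\cdot\ell=-1$. Then every K\"ahler class of $T$ is positive on $\ell$.
\end{thm}
\begin{proof}
The class is represented by a symplectic sphere, see \cite[Thm.~A]{LL} and \cite{Li}.
\end{proof}

\begin{lem}\label{lem:orient}
Let $f:(X,i)\to(Y,j)$ be an equivariant diffeomorphism between non-symplectic involutions of \ktwo-type. Then $f^*$ is an isometry of the Beauville--Bogomolov lattices, and $f$ preserves the complex orientation of every fixed component.
\end{lem}
\begin{proof}
The Fujiki relation $\int x^4=3(x,x)^2$ shows that $f$ preserves the orientation, and that $f^*$ preserves the form up to sign. The sign is positive because the signature is $(3,20)$.

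For the second assertion we use an argument of Atiyah--Bott \cite[\S8]{AB}. The manifold $X$ has a unique spin structure, to which $i$ lifts in two ways. At a fixed point, a lift acts as the Clifford product $\pm e_1e_2e_3e_4$ of an orthonormal basis of the normal space. It thus orients the normal bundle of $F$, and hence $F$ itself. The other lift gives the opposite orientation.

Since $i$ preserves the holomorphic volume form $\omega^2$, one of the lifts is induced by $SU(4)\subset\operatorname{Spin}(8)$. At every fixed point, $i$ is conjugate in $SU(4)$ to $\operatorname{diag}(1,1,-1,-1)$. So the resulting orientation differs from the complex one by a sign which is the same for all components. It follows that $f$ preserves the orientations of all components or reverses all of them. The latter is impossible, as both fixed surfaces have signature $-8$.
\end{proof}

\begin{thm}\label{thm:diff}
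Let $(X,i)$ and $(Y,j)$ be non-symplectic involutions of \ktwo-type. Assume that the fixed locus of $i$ has a component of general type, or that its invariant lattice contains no wall class of square $-10$. Then $(X,i)$ and $(Y,j)$ are deformation equivalent if and only if they are equivariantly diffeomorphic.
\end{thm}
\begin{proof}
One implication is Ehresmann's theorem. For the other, let $f$ be an equivariant diffeomorphism. We use $f$ to identify the lattices and the oriented fixed surfaces of the two pairs, as Lemma \ref{lem:orient} allows.

It suffices to find an isometry $H^2(Y,\Z)\to H^2(X,\Z)$ which intertwines the involutions and maps $\tK_Y$ to $\pm\tK_X$. Indeed, after multiplying by $-1$ we may assume that the sign is positive. The isometry of $M^\perp$ given by Lemma \ref{lem:reverse} extends to $L$ by the identity on $M$. Composing with it if necessary, we obtain an orientation preserving isometry, that is, a parallel transport operator. Theorem \ref{thm:def} then applies.

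If $M$ contains no wall class of square $-10$, the chambers are Weyl chambers, and a product of reflections in roots of $M$ is an isometry of the required kind. From now on assume that $M$ contains such a class. We will show that $\tK_Y=\pm\tK_X$.

The Kodaira dimension of a surface is a diffeomorphism invariant \cite{FM}, so Proposition \ref{prop:w} applies to both pairs. We deform them accordingly. In particular, $\tK_X$ and $\tK_Y$ become the ample cones.

\smallskip
\emph{Step 1: the canonical class of $F$.} Property (a) gives $w_Y=\pm w_X$. Hence $\eps_{w_X}$ and $\eps_{w_Y}$ agree up to a global sign. By (b), the two canonical classes on $F$ agree up to a global sign. Replacing $Y$ by its complex conjugate changes the signs of $K_F$, $w_Y$ and $\tK_Y$, and preserves (a)--(f). So we may assume that the canonical classes are equal.

The component $F_0$ is the only one with $b_2^+>1$, and on it $w|_{F_0}=K_{F_0}\neq0$. Thus $w_X=w_Y$. The components $F_1,\dots,F_k$ are those with $b_2^+=1$ and $b_1>0$. The fibre class of $F_j$ spans the image of $\bigwedge^2H^1(F_j,\Q)$ in $H^2(F_j,\Q)$ and has product $-2$ with the canonical class. Consequently the classes $r_j$ and $p$ are the same for $X$ and $Y$. Since $p^2>0$, the positive cones agree as well.

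\smallskip
\emph{Step 2: the Weyl chambers agree.} Otherwise some simple root $\sigma$ of $X$ is a negative root for $Y$. It differs from the $r_j$, which are simple for both. By (e), $(\sigma,p)$ is both non-negative and non-positive, so it vanishes. By (f), we have $\sum_j(\sigma,r_j)=2$, and $\eps_\sigma$ is constant on $F_0\cup\dots\cup F_k$. On $Y$ we can write
\[-\sigma=\sum_jn_jr_j+\sum_\tau m_\tau\tau\]
with non-negative integers $n_j,m_\tau$, where $\tau$ runs over the remaining simple roots of $Y$ in the negative definite lattice $p^\perp\subset M$. Properties (d) and (f) for $Y$ give
\[\eps_\sigma(F_j)=(-1)^{n_j}\eps_\sigma(F_0).\]
So all $n_j$ are even. By Lemma \ref{lem:chain}, $-\sigma$ is one of the roots $\tau$. Then $\sum_j(\sigma,r_j)=-2$, a contradiction.

\smallskip
\emph{Step 3: the ample cones agree.} Otherwise the hyperplane spanned by some facet of $\tK_X$ separates $\tK_X$ from $\tK_Y$. By Step 2, it is not orthogonal to a root. By Proposition \ref{prop:plane}, there is thus an invariant plane $P\subset X$ such that every $y\in\tK_Y$ is negative on the lines of $P$.

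Suppose that $P$ is fixed pointwise. Then $f(P)$ is a ruled surface with $b_2=1$, hence a plane. The image of the class of a line has canonical degree $-3$ by Step 1, so it is the class of a line, and $y$ is positive on it.

Otherwise $P$ contains a fixed line $\ell$, and we have seen that $\ell$ is a $(-1)$-curve of $F$. By Step 1, the sphere $f(\ell)$ satisfies the hypothesis of Theorem \ref{thm:sw} in the fixed surface of $Y$. Again $y$ is positive on it. In both cases we have reached a contradiction.
\end{proof}

\begin{cor}\label{cor:rank}
Non-symplectic involutions of \ktwo-type with $\rk M\leq9$, that is, with at least $12$ moduli, are deformation equivalent if and only if they are equivariantly diffeomorphic.
\end{cor}
\begin{proof}
We may assume that $M$ contains a wall class of square $-10$. As in the proof of Proposition \ref{prop:w}, the pair is then obtained from a natural or an Eckardt involution by flops and deformation. Neither operation changes the Kodaira dimensions of the fixed components. The Fano surface is of general type. A K3 involution with invariant lattice of rank $r\leq8$ and length $a\leq r$ fixes a curve of genus $(22-r-a)/2\geq3$ \cite{Ni2}, whose symmetric square is of general type.
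\end{proof}

\begin{exm}
Let $S$ be a double plane branched along a smooth sextic $C$. Ohashi--Wandel \cite{OW} considered the natural involution of $S^{[2]}$ and its flop in the plane $Z=\Pb^2$, and Joumaah \cite{Jo} showed that they are not deformation equivalent. By Theorem \ref{thm:diff} they are not equivariantly diffeomorphic, although their lattice types agree and their fixed surfaces are isomorphic.

Here the obstruction is easy to see. The lattice $M$ is generated by the polarization $h$ and by $e$, which have degrees $2$ and $3$ on the lines of $Z$. On $S^{[2]}$, the function $\eps_h$ is constant and $\eps_e$ is not. After the flop, both are constant.
\end{exm}

\section{Complex conjugation}\label{sec:conj}

A pair $(X,i)$ and its complex conjugate $(\overline X,i)$ have the same underlying smooth involution. For $n=2$ they are always deformation equivalent, by the reduction at the beginning of the proof of Theorem \ref{thm:diff}. This fails in higher dimensions.

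\begin{thm}\label{thm:conj}
Let $n-1=a_1^2+a_2^2+a_3^2$, where $a_1,a_2,a_3$ are positive integers without common factor. Then there is a non-symplectic involution of \kn-type which is not deformation equivalent to its complex conjugate.
\end{thm}

By the three-square theorem, this applies in particular to all $n\equiv4,7\pmod8$.

\begin{proof}
In the $j$-th of three hyperbolic planes of $\Lambda$, let $u_j$ and $\alpha_j$ be the sum and the difference of the standard basis vectors. Put $v=\sum a_ju_j$ and $L=v^\perp$. Let $\iota$ act by $-1$ on the $u_j$ and trivially on their orthogonal complement
\[M=U\oplus W,\qquad W=2E_8(-1)\oplus\Z\alpha_1\oplus\Z\alpha_2\oplus\Z\alpha_3.\]
This is an involution of $\Lambda$ with $\iota(v)=-v$. The lattice $M$ is hyperbolic, and its complement $M^\perp$ in $L$ is positive definite of rank $2$. So $\iota\in\mon$ by Theorem \ref{thm:kn}. By Theorem \ref{thm:def}, every chamber $\calK$ belongs to a non-symplectic involution $(X,i)$. A twistor line connects $X$ with $\overline X$, so the conjugate pair has invariants $(\iota,-\calK)$. We will find $\calK$ such that no $\gamma\in\mon$ commuting with $\iota$ maps $\calK$ to $-\calK$.

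\smallskip
\emph{The chamber.} Let $b,b'$ be the standard basis of $U$. Consider the classes
\[x=b'+\beta b+z,\qquad z\in W_\R,\qquad x^2=2\beta-|z|^2.\]
Put $s_j=a_j(\alpha_j,z)/2$. Let $\theta_1,\theta_2$ be the products of $z$ with the highest roots of the two copies of $E_8(-1)$. If $r$ is zero or a root of $2E_8(-1)$ and $m\in\Z$, then
\[a=\sum_ja_j\frac{u_j\pm\alpha_j}2+r+mb\]
lies in $\Lambda$ and satisfies $a^2=r^2$ and $(a,v)=n-1$. By Theorem \ref{thm:kn}, all hyperplanes $\pm s_1\pm s_2\pm s_3+(r,z)+m=0$ are therefore walls. So are the mirrors of the roots of $W$ and of the root $b'-b$. Hence the following conditions hold on the whole slice $(x,b)=1$ of a chamber as soon as they hold at one of its points: $z$ is positive on the positive roots of $2E_8(-1)$, and
\begin{equation}\label{eq:chamber}
\begin{gathered}
\beta>1,\qquad s_j>0,\qquad\theta_2<s_1-s_2-s_3,\\
s_1-s_2+s_3<\theta_1<s_1+s_2-s_3,\qquad\theta_1+s_1+s_2+s_3<1.
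\end{gathered}
\end{equation}

Let $c$ be a bound for $-\delta^2$ on $\Delta$. If $\delta\in\Delta\cap M$ is orthogonal to $x$ and $d=(\delta,b)\neq0$, then $\delta-dx\in b^\perp$ has non-positive square, which gives $x^2\leq c$. The walls with $d=0$ define a locally finite arrangement of affine hyperplanes in $W_\R$. Choose a general $z_0$, positive on the positive roots of $2E_8(-1)$, with $(s_1,s_2,s_3,\theta_1,\theta_2)$ close to $(5,2,1,5,1)$. The classes $b'+\beta b+tz_0$ with $\beta$ large and $t>0$ small then lie in one chamber $\calK$, which satisfies \eqref{eq:chamber}. The closure of $\calK$ contains $b$.

The inequalities \eqref{eq:chamber} imply
\[s_1>s_2>s_3,\qquad s_1<\tfrac12,\qquad\theta_1<\tfrac12,\qquad s_2+s_3+\theta_2<s_1.\]
The fundamental alcove of $E_8$ lies in the unit ball, so the two $E_8$-components of $z$ have lengths at most $\theta_1$ and $\theta_2$. On the closure of the slice we thus have
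\begin{equation}\label{eq:ball}
|z|^2\leq2(s_1^2+s_2^2+s_3^2)+\theta_1^2+\theta_2^2\leq4s_1^2+\theta_1^2\leq\tfrac54,
\end{equation}
and $x^2\geq3/4$. It follows that $b$ spans the only isotropic ray in the closure of $\calK$.

\smallskip
\emph{Its symmetries.} Suppose that $\gamma\in\mon$ commutes with $\iota$ and that $\gamma\calK=-\calK$. Then $\varphi=-\gamma|_M$ preserves $\calK$, so it fixes $b$. It acts on the coordinate $z$ by an affine isometry whose translation part $\lambda$ lies in $W$. The origin is a limit of $z$-coordinates of points of $\calK$, and hence so is $\lambda$. By \eqref{eq:ball}, and since $W$ is even, $\lambda=0$. Thus $\varphi$ preserves $W$, and it permutes the pairs $\pm\alpha_j$.

Extend $\gamma$ to $\Lambda$. It permutes the pairs $\pm u_j$. It does so by the same permutation, because $(u_j+\alpha_l)/2\in\Lambda$ only for $j=l$. As $\gamma v=\pm v$, this permutation preserves the numbers $a_j$. So $\varphi$ permutes the functions $s_j$, which are positive on $\calK$. Since $s_1>s_2>s_3$ on $\calK$, the permutation is trivial.

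No $a_j$ vanishes, so $\gamma$ acts on $u_1,u_2,u_3$ by one and the same sign. It therefore preserves the orientation of the plane $M^\perp_\R$. But it exchanges the two components of $\widetilde\calC_M$. This contradicts $\gamma\in O^+(L)$.
\end{proof}

\end{document}
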